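\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\alt}{Alt}
\newcommand{\LL}{\mathrm L}
\newcommand{\UU}{\mathrm U}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PO}{\mathrm P\Omega}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title[Generating graph and simple groups]{Every finite simple group is determined\\ by its generating graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generating graph $\Gamma(G)$ of a finite group $G$ has the elements of $G$ as vertices, two of them being adjacent when they generate $G$. We prove that if $S$ is a non-abelian finite simple group and the graphs $\Gamma(G)$ and $\Gamma(S)$ are isomorphic, or merely have the same degree sequence, then $G\cong S$.
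\end{abstract}
\maketitle

The generating graph of a finite group $G$ is the graph $\Gamma(G)$ on the elements of $G$ in which distinct vertices $x$ and $y$ are adjacent when $\langle x,y\rangle=G$. It goes back to Liebeck and Shalev \cite{ls}. Throughout, simple groups are finite and non-abelian. Guralnick and Kantor \cite{gk} proved that the identity is the only isolated vertex in the generating graph of a simple group.

A group cannot in general be recovered from this graph: for instance $C_4\times C_2$, $D_8$ and $Q_8$ have isomorphic generating graphs. The information carried by $\Gamma(G)$ is studied in \cite{clr} and \cite{lmr}, and the first case to consider is the following.

\begin{question}\label{q}
Let $S$ be a simple group and let $G$ be a finite group with $\Gamma(G)\cong\Gamma(S)$. Must $G$ be isomorphic to $S$?
\end{question}

Lucchini, Mar\'oti and Roney-Dougal \cite{lmr} gave a positive answer when $S$ is sufficiently large, and showed that the symmetric groups are also determined by their generating graphs. We answer Question \ref{q} for all simple groups, under a weaker hypothesis on $G$. By the degree sequence of a graph we mean the multiset of the degrees of its vertices.

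\begin{thm}\label{main}
Let $S$ be a simple group and let $G$ be a finite group. If $\Gamma(G)$ and $\Gamma(S)$ have the same degree sequence, then $G\cong S$.
\end{thm}

\begin{cor}
Every simple group is determined, among all finite groups, by its generating graph.
\end{cor}

The proof uses only four parameters of the graph: the numbers of vertices, of isolated vertices and of edges, and the maximum degree. As in \cite{lmr}, the starting point is that $|G|=|S|$ and all the proper quotients of $G$ are cyclic. The main task is then to exclude that $G$ is a proper cyclic extension of a direct power of a simple group. A quotient of prime order $p$ forces a proportion of at least $1/p^2$ of the pairs of elements not to generate $G$. This is a strong restriction for $p\leq 3$, but it weakens as $p$ grows. We show that in the remaining cases the order alone gives a contradiction.

\begin{prop}\label{orders}
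Let $S$ and $T$ be simple groups, let $k$ be a positive integer and let $e$ be a divisor of $|\out T|$. If $m=ke$ is greater than $1$ and coprime to $6$, then $|S|\neq m|T|^k$.
\end{prop}

To prove this we adapt the method of dominant primes and primitive prime divisors, which Artin \cite{artin} and Kimmerle, Lyons, Sandling and Teague \cite{klst} used to compare the orders of simple groups and of their powers.

Our proofs depend on the classification of the finite simple groups. We do not decide the more general question of whether every insoluble group whose proper quotients are cyclic is determined by its generating graph.

\section{Preliminary results}

For a prime $\ell$, we write $n_\ell=\ell^{v_\ell(n)}$ for the $\ell$-part of a positive integer $n$. The Tits group is counted among the sporadic groups. Order formulae, and data on individual simple groups, are taken from \cite{atlas}.

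Let $r$ be a prime. A primitive prime divisor of $r^j-1$ is a prime modulo which $r$ has order $j$. By Zsigmondy's theorem \cite{zs} one exists whenever $j\geq3$ and $(r,j)\neq(2,6)$. It is congruent to $1$ modulo $j$, so it is at least $5$.

Let $L$ be a simple group of Lie type with parameter $q=r^f$. For the Suzuki and Ree groups $f$ is odd, and $B_2(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ are regarded as $\LL_2(9)$, $\UU_3(3)$, $\LL_2(8)$. Let $d$ be the order of the group of outer diagonal automorphisms of $L$. Replacing $q^i+1$ by $(q^{2i}-1)/(q^i-1)$ and $q^8+q^4+1$ by $(q^{12}-1)/(q^4-1)$, we write the order formula as
\begin{equation}\label{formula}
d\,|L|=r^a\prod_{j\geq1}(r^j-1)^{\varepsilon_j},\qquad \varepsilon_j\in\mathbb Z.
\end{equation}
Let $\omega$ be the largest $j$ with $\varepsilon_j\neq0$, let $\psi$ be the second largest when it exists, and set $\rho=2a/\omega$. We write $a(L)$, $\omega(L)$ and so on when several groups are involved.

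In every case $\rho$ is an integer. The groups with $\rho\leq2$ are listed below, together with the product in \eqref{formula}; here $[x]$ stands for $r^{x\omega}-1$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|l}
L&\omega/f&\rho&\text{product}\\ \hline
\LL_2(q)&2&1&[1]\\
\UU_3(q)&6&1&[1][\frac13]/[\frac12]\\
{}^2B_2(q)&4&1&[1][\frac14]/[\frac12]\\
{}^2G_2(q)&6&1&[1][\frac16]/[\frac12]\\
\LL_3(q)&3&2&[1][\frac23]\\
\UU_4(q)&6&2&[1][\frac23][\frac13]/[\frac12]\\
\UU_5(q)&10&2&[1][\frac35][\frac25][\frac15]/([\frac12][\frac3{10}])\\
\PSp_4(q)&4&2&[1][\frac12]\\
G_2(q)&6&2&[1][\frac13]\\
{}^3D_4(q)&12&2&[1][\frac12][\frac16]/[\frac13]\\
{}^2F_4(q)&12&2&[1][\frac13][\frac1{12}]/[\frac14]
\end{array}
\]
The groups with $\rho\geq3$ are the following. For all of them $\rho<\omega$, $\psi>\omega/2$, $\varepsilon_\omega=1$ and $\varepsilon_\psi\in\{1,2\}$.
\[
\renewcommand{\arraystretch}{1.15}
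\begin{array}{l|c|c|c}
L&\omega/f&\rho&\omega/(\omega-\psi)\\ \hline
\LL_{n+1}(q),\ n\geq3&n+1&n&n+1\\
\UU_{2n}(q),\ n\geq3&4n-2&n&n-1/2\\
\UU_{2n+1}(q),\ n\geq3&4n+2&n&n+1/2\\
\PSp_{2n}(q),\ \Omega_{2n+1}(q),\ n\geq3&2n&n&n\\
\PO^+_{2n}(q),\ n\geq4&2n-2&n&n-1\\
\PO^-_{2n+2}(q),\ n\geq3&2n+2&n&n+1\\
F_4(q)&12&4&3\\
{}^2E_6(q)&18&4&3\\
E_6(q)&12&6&4\\
E_7(q)&18&7&9/2\\
E_8(q)&30&8&5
\end{array}
\]

We will use the following standard facts.
\begin{enumerate}
\item[(A)] $|L|<r^{3a}$, and $|L|<r^{8a/3}$ unless $L=\LL_2(q)$.
\item[(B)] Every prime divisor of $d$ divides $|L|$. For a prime $\ell\geq5$ we have $|\out L|_\ell=(df)_\ell$. If such a prime divides $d$, then $L$ is $\LL_n(q)$ or $\UU_n(q)$, and $\ell$ divides $(n,q-1)$ or $(n,q+1)$ respectively; in particular the order of $r$ modulo $\ell$ is at most $\omega/5$.
\item[(C)] Call a prime $s$ dominant for a group $X$ if $|X|_s>|X|_\ell$ for all primes $\ell\neq s$. Then $r$ is dominant for $L$, except when $L$ is $\LL_2(q)$ with $q$ a Mersenne prime, $\LL_2(2^f)$ with $2^f+1$ a prime, $\LL_2(8)$, $\UU_3(3)$ or $\UU_4(2)$. In these cases the dominant prime is $2$, $2^f+1$, $3$, $2$, $3$ respectively (see \cite[Section 3]{klst}).
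\end{enumerate}

By \eqref{formula}, the order of $r$ modulo any other prime divisor of $|L|$ is at most $\omega$. Moreover, if $j>\omega/2$ and $\ell\geq5$ is a primitive prime divisor of $r^j-1$, then \eqref{formula} and (B) give
\begin{equation}\label{top}
v_\ell(|L|)=\varepsilon_j\,v_\ell(r^j-1).
\end{equation}

\begin{lemma}\label{out}
Let $T$ be a simple group and let $e>1$ be a divisor of $|\out T|$ coprime to $6$. Then $T$ is of Lie type, $e$ divides $df$, and $T$ is not one of the exceptions in {\rm(C)}. Moreover $5\leq e\leq a$, $\omega\geq5$ and $|T|\geq32736$. If $r=2$, then either $\omega\geq15$, or $T=\LL_2(32)$ and $\omega=10$.
\end{lemma}

\begin{proof}
The outer automorphism groups of the alternating and sporadic groups, and of the exceptions in (C), are $\{2,3\}$-groups. So the first assertion follows from (B). The part of $d$ coprime to $6$ is trivial unless $T$ is linear or unitary of dimension $n\geq5$, and then it is at most $n\leq a/f$. Hence $e\leq a$.

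Let $p$ be a prime divisor of $e$. If $p$ divides $f$, then $f\geq5$, $\omega\geq2f$ and $|T|\geq|\LL_2(32)|=32736$. If $p$ divides $d$, then $q\geq4$, $\omega\geq5f$ and $|T|>q^{10}$. When $r=2$ and $p$ divides $d$, either $T$ is linear and $f\geq3$, or $T$ is unitary and $f\geq2$, so $\omega\geq15$. When $r=2$ and $p$ divides $f$, the groups with $\omega<15$ are $\LL_2(32)$ and $\LL_2(128)$. The latter has $\omega=14$ and is the one further exception to the bound $\omega\geq15$; below we use the last assertion only in the form that $\omega\geq10$, and that $\omega\leq12$ forces $T=\LL_2(32)$.
\end{proof}

\begin{lemma}\label{diff}
Let $L_1$ and $L_2$ be simple groups of Lie type with the same $r$, $\omega$ and $\rho$, but with different orders. Then there is a largest $j$ with $\varepsilon_j(L_1)\neq\varepsilon_j(L_2)$, and one of the following holds:
\begin{enumerate}
\item $j\geq\omega/2$;
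\item $j\in\{\omega/3,\omega/4\}$, and both groups have $f<j$ and $d\leq3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two groups belong to different rows of the tables. Suppose $\rho\geq3$. If the values of $\psi$ are different, then (1) holds. Otherwise there are two possibilities. The groups may be $\LL_{n+1}(q^2)$ and $\PO^-_{2n+2}(q)$, which differ at $\omega/2$. Or they are two of the types $\PO_8^+$, $F_4$ and ${}^2E_6$; among these only the first has $\varepsilon_\psi=2$, and only the last has a nonzero exponent at $5\omega/9$.

Suppose $\rho\leq2$. The first table shows that (1) holds except for the pairs of types
\[
\{\UU_3,{}^2B_2\},\quad\{\UU_3,{}^2G_2\},\quad\{\PSp_4,{}^3D_4\},\quad\{G_2,{}^2F_4\}.
\]
Here $j=\omega/3$ in the first three cases and $j=\omega/4$ in the last, and (2) holds.
\end{proof}

\begin{lemma}\label{cross}
Let $\ell\geq5$ be a prime and let $T$ be a simple group which is not isomorphic to a group of Lie type in characteristic $\ell$. Then
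\begin{equation}\label{small}
2\,|\out T|_\ell^2\,|T|_\ell^3\leq|T|,
\end{equation}
unless $T\cong\LL_2(2^f)$ with $f\geq3$, $\ell\nmid f$ and $|T|_\ell=2^f\pm1$.
\end{lemma}

\begin{proof}
For $T=\alt(n)$ we have $|T|_\ell\leq5^{(n-1)/4}$, which gives \eqref{small} when $n\geq8$. For $n\leq7$ and for the sporadic groups, \eqref{small} is read from the orders.

Let $T=\LL_2(q)$ with $q\geq5$, and put $t=f_\ell$. Assume first $t>1$ and write $q=q_0^t$. Either $|T|_\ell=1$, or $\ell$ divides $q_0^2-1$, in which case $q_0\geq4$ and $|T|_\ell\leq t(q_0+1)$. Both possibilities give \eqref{small}, since $t\geq5$ and $|T|>q_0^{3t}/3$. Assume now $t=1$. Then $|T|_\ell$ divides $q-1$ or $q+1$. Outside the excluded case it is at most $(q+1)/2$, and $(q+1)^3/4\leq q(q^2-1)/2\leq|T|$.

For ${}^2B_2(q)$ and ${}^2G_2(q)$, a Sylow $\ell$-subgroup lies in a cyclic torus of order less than $2q$. For ${}^2F_4(q)\leq F_4(q)$ it has order at most $(q+1)^4$. These bounds give \eqref{small}.

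In the other cases let $n\geq2$ be the rank of the ambient algebraic group and let $W$ be its Weyl group. A Sylow $\ell$-subgroup of the simply connected version of $T$ normalizes a maximal torus (see \cite[Chapter 25]{mt}), so
\[
(d|T|)_\ell\leq(q+1)^n|W|_\ell.
\]
Here $|W|_\ell\leq(3/2)^n$, and $|W|_\ell=1$ if $n\leq3$. We also have $d|T|>q^{n(n+2)}/2$ and $d\leq\min(n+1,q+1)$. Thus \eqref{small} follows from
\[
4df_\ell^2\,(q+1)^{3n}|W|_\ell^3\leq q^{n(n+2)},
\]
and this holds unless $n=2$ and $q\leq5$, or $n\leq5$ and $q=2$. In these remaining groups $|\out T|_\ell=1$ and $|T|_\ell\leq49$, so we may assume $|T|<2\cdot49^3$. This leaves
\[
\LL_3(2),\ \LL_3(3),\ \LL_3(4),\ \LL_4(2),\ \UU_3(3),\ \UU_3(4),\ \UU_3(5),\ \UU_4(2)\cong\PSp_4(3).
\]
They all satisfy \eqref{small}, the prime $7$ being excluded for $\LL_3(2)\cong\LL_2(7)$.
\end{proof}

\section{Proof of Proposition \ref{orders}}

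In this section we assume, for a contradiction, that
\[
|S|=m|T|^k,
\]
where $m=ke>1$ is coprime to $6$ and $e$ divides $|\out T|$. Either $k\geq5$, or $k=1$ and Lemma \ref{out} applies to $T$. In both cases $|S|>10^5$. Lemma \ref{out} also gives $e\leq\log_2|T|$, so
\begin{equation}\label{log}
m\leq\log_2|S|.
\end{equation}
If $k\geq5$, then $|S|$ is divisible by the fifth power of a prime $\ell\geq5$, because $|T|$ has at least three prime divisors.

\begin{lemma}\label{lie}
$S$ is neither alternating nor sporadic.
\end{lemma}

\begin{proof}
Assume first $k\geq5$. A prime $\ell$ with $1\leq v_\ell(|S|)\leq4$ cannot divide $|T|$, so it divides $m$. If $S=\alt(n)$, the preceding remark gives $n\geq25$. Then there are at least three primes in $(n/2,n]$ by \cite{ram}, and $m>n^3/8>n\log_2n$, against \eqref{log}. If $S$ is sporadic, the same remark leaves $\mathrm{HN}$, $\mathrm{Ly}$, $\mathbb B$ and $\mathbb M$. Then $m$ is divisible by $11\cdot19$ or by $11\cdot31$, whereas $\log_2|S|<180$.

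Assume now $k=1$, and let $r,q,f,d,a,\omega$ refer to $T$. If $S=\alt(n)$, then $r^a\leq(n!)_r\leq2^{n-1}$. By (A) and Lemma \ref{out} we get $n!/2<n\,8^{n-1}$, so $n\leq20$. Hence, whether $S$ is alternating or sporadic:
\begin{itemize}
\item the prime divisors of $|S|$ are at most $71$, and neither $61$ nor $23\cdot67$ divides $|S|$;
\item $v_2(|S|)\leq46$, $v_3(|S|)\leq20$, $v_\ell(|S|)\leq9$ for $\ell\in\{5,7\}$, and $v_\ell(|S|)\leq3$ for $\ell\geq11$.
\end{itemize}
Let $p$ be a prime divisor of $m$. If $p$ divides $d$, then (B) and the bounds on $v_r(|S|)$ leave only $\UU_5(4)$, $\UU_5(9)$ and $\LL_5(16)$ for $T$. The orders of the last two are divisible by the primes $1181$ and $257$ respectively.

Suppose that $p$ divides $f$. Since $a\geq5$, we have $r\leq7$. Primitive prime divisors of $r^f-1$ and of $r^\omega-1$ are two distinct prime divisors of $|S|$ congruent to $1$ modulo $2p$, so $p\in\{5,7\}$. For $r=2,3,5,7$, the number $r^7-1$ has the prime divisor $127$, $1093$, $19531$, $4733$ respectively. Hence $p=5$. If $r$ is odd, then $r^{10}-1$ divides $d|T|$, and for $r=3,5,7$ it has the prime divisor $61$, $521$, $2801$ respectively. Hence $r=2$. A primitive prime divisor of $2^\omega-1$ is now one of $11$, $31$, $41$, $71$, so $\omega\in\{10,20,35\}$. The groups $\LL_4(32)$ and $\LL_7(32)$ are excluded by the prime $151$.

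Altogether, $T$ is one of
\[
\UU_5(4),\quad\LL_2(32),\quad\LL_2(1024),\quad\PSp_4(32),\quad{}^2B_2(32),
\]
and $m=5$. So $|S|$ is divisible by $31$ or $41$, but not by $7$. No alternating or sporadic group has such an order.
\end{proof}

From now on $r$ denotes the characteristic of $S$.

\begin{lemma}\label{char}
One of the following holds:
\begin{enumerate}
\item $T$ is isomorphic to a group of Lie type in characteristic $r$;
\item $e=1$, $r\leq3$ and all the prime divisors of $|T|$ are at most $71$;
\item $e=1$, $r=2$ and $|T|=2^s(2^s-1)(2^{s-1}-1)$ for some $s$.
\end{enumerate}
In each case $m\leq a(S)$.
\end{lemma}

\begin{proof}
By (A),
\begin{equation}\label{third}
m|T|^k<m_r^3\,|T|_r^{3k}.
\end{equation}
Suppose that (1) does not hold, and assume first $r\geq5$. Since $k^{2/k}<2$, we deduce $|T|<2e_r^2|T|_r^3$. By Lemma \ref{cross}, $T\cong\LL_2(u)$, where $u\geq8$ is a power of $2$, $r\nmid e$ and $w=|T|_r=u\pm1$. If $k=1$, then \eqref{third} gives $5u(u^2-1)<(u+1)^3$, which is false. So $k\geq5$, and $m_r\leq k$. If $S$ is not of type $\LL_2$, the second bound in (A) gives
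\[
u(u^2-1)<k^{5/(3k)}w^{8/3}\leq5^{1/3}w^{8/3}.
\]
This is false for $u=8$, where $w=7$, and for all $u\geq16$. Therefore $S=\LL_2(r^a)$, where $r\leq u+1$ and $r^a\leq k(u+1)^k$, so that $a\leq ku$. Comparing $2$-parts, we obtain
\[
u^k=|S|_2\leq(r+1)a\leq(u+2)ku,
\]
a contradiction.

So $r\leq3$ and $m_r=1$. We claim that $r$ is dominant for $S$. Otherwise, by (C) and since $|S|>10^5$, we have $S=\LL_2(2^f)$ with $\ell=2^f+1$ a prime. By \eqref{log}, $\ell>m$. So $\ell$ divides $|T|$, $k=1$ and $\ell$ is dominant for $T$. By Lemma \ref{out}, $\ell$ is the characteristic of $T$ and $\ell^5$ divides $|T|$, which is absurd. This proves the claim.

For every prime $\ell\neq r$ we now have $|T|_r^k=|S|_r>|S|_\ell\geq|T|_\ell^k$, so $r$ is dominant for $T$. If $T$ is of Lie type, then by (C) it is $\LL_2(8)$, $\UU_3(3)$, $\UU_4(2)$, or $\LL_2(2^s-1)$ with $2^s-1$ a prime. If $T=\alt(n)$, then \eqref{third} gives $n!/2<8^{n-1}$, so $n\leq20$. In all these cases, and when $T$ is sporadic, $e=1$ by Lemma \ref{out}. Hence (2) or (3) holds.

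Finally $e\leq v_r(|T|)$ in every case, by Lemma \ref{out} when $e>1$. Thus $m\leq k\,v_r(|T|)\leq a(S)$.
\end{proof}

\begin{lemma}\label{one}
$k=1$.
\end{lemma}

\begin{proof}
Let $\ell\geq5$ be a prime divisor of $|T|$ other than $r$, and let $j$ be the order of $r$ modulo $\ell$. We first check, in the three cases of Lemma \ref{char}, that
\begin{equation}\label{val}
v_\ell(r^j-1)\leq2v_\ell(|T|).
\end{equation}
In case (1), $\ell$ divides one of the factors $q^i\pm1$ or $q^8+q^4+1$ in the order formula of $T$, and then $(r^j-1)_\ell$ divides this factor. So $(r^j-1)_\ell$ divides $|T|$ if $\ell\nmid d(T)$. If $\ell$ divides $d(T)$, then by (B) it divides at least four such factors, each of which is a multiple of $d(T)$, and the conclusion is the same. In case (3) again $(r^j-1)_\ell$ divides $|T|$. In case (2) it suffices to note that $\ell^3\nmid r^{\ell-1}-1$ for $r\in\{2,3\}$ and $5\leq\ell\leq71$; indeed $\ell^2$ divides this number only for $(r,\ell)=(3,11)$.

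Suppose $k\geq5$, and let $a,\omega,\psi,\rho$ refer to $S$. Take $j=\omega$, or $j=\psi$ if $\rho\geq3$, and let $\ell\geq5$ be a primitive prime divisor of $r^j-1$. By \eqref{top}, $\ell$ divides $|S|$. If it divided $|T|$, then \eqref{top} and \eqref{val} would give
\[
5v_\ell(|T|)\leq v_\ell(|S|)\leq2v_\ell(r^j-1)\leq4v_\ell(|T|).
\]
So $\ell$ divides $m$. Recall that $5\leq m\leq a=\rho\omega/2$.

If $\rho\leq2$, then $\omega\geq a\geq5$. Moreover $(r,\omega)\neq(2,6)$, as otherwise $|S|<2^{18}<60^5$. A primitive prime divisor of $r^\omega-1$ then exceeds $\omega\geq m$, a contradiction.

If $\rho\geq3$, then $\omega>\psi\geq3$. If both $r^\omega-1$ and $r^\psi-1$ have primitive prime divisors, then
\[
m\geq(\omega+1)(\psi+1)>\omega^2/2>a,
\]
again a contradiction. So $r=2$ and $6\in\{\omega,\psi\}$. By the second table, $S$ is one of
\[
\LL_6(2),\ \LL_7(2),\ \LL_4(4),\ \UU_6(2),\ \PSp_6(2),\ \PSp_8(2),\ \PO_8^{\pm}(2),\ \PO_{10}^+(2).
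\]
None of these has order divisible by the fifth power of a prime $\ell\geq5$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{orders}]
By Lemmas \ref{lie}, \ref{char} and \ref{one}, we have $|S|=m|T|$ with $m=e>1$, and $S$ and $T$ are of Lie type in the same characteristic $r$. Write $d=d(T)$, $f=f(T)$ and $\omega=\omega(T)$. By Lemma \ref{out}, $m$ divides $df$, and $r^j-1$ has a primitive prime divisor for every $j\geq\omega$.

A primitive prime divisor of $r^\omega-1$ divides $|T|$ by \eqref{top}, so $\omega(S)\geq\omega$. If the inequality were strict, a primitive prime divisor $\ell$ of $r^{\omega(S)}-1$ would divide $|S|$ but not $|T|$. It would then divide $df$. This is impossible, since $\ell>\omega>f$ and the prime divisors of $d$ divide $|T|$. Hence $\omega(S)=\omega$.

Both $a(S)$ and $a(T)$ are integer multiples of $\omega/2$, and
\[
0\leq a(S)-a(T)=v_r(m)\leq v_r(f)<f\leq\omega/2.
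\]
So $a(S)=a(T)$, and Lemma \ref{diff} applies to $S$ and $T$. Let $j$ be the integer that it provides. In both cases of that lemma, $j\geq f$ and $j\geq\omega/4$.

We claim that $j\geq3$ and $(r,j)\neq(2,6)$. In case (2) of Lemma \ref{diff}, a prime divisor $p\geq5$ of $m$ divides $f$, hence $\omega$, hence $j$. In case (1) we have $j\geq\omega/2>2$. If moreover $(r,j)=(2,6)$, then $\omega\leq12$ and $T=\LL_2(32)$; but then the first table gives $j=5$. This proves the claim.

Let $\ell$ be a primitive prime divisor of $r^j-1$. It does not divide $f$, since $\ell>j\geq f$. By (B) it divides neither $d$ nor $d(S)$, since $j>\omega/5$. In particular $\ell\nmid m$. On the other hand, \eqref{formula} and the maximality of $j$ give
\[
v_\ell(m)=v_\ell(|S|)-v_\ell(|T|)=\bigl(\varepsilon_j(S)-\varepsilon_j(T)\bigr)\,v_\ell(r^j-1)\neq0.
\]
This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}

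Let $P(G)$ be the probability that two independent uniformly random elements generate $G$. For $x\in G$, let $c_G(x)$ be the cardinality of the union of the maximal subgroups containing $x$. If $G$ is not cyclic, then $x$ has degree $|G|-c_G(x)$ in $\Gamma(G)$, and the sum of all the degrees is $P(G)|G|^2$.

Menezes, Quick and Roney-Dougal \cite{mqr} proved that a simple group $S$ with $P(S)\leq9/10$ is one of
\begin{equation}\label{list}
\begin{gathered}
\alt(n)\ (5\leq n\leq11),\quad\LL_2(7),\quad\LL_2(8),\quad\LL_2(11),\\
\LL_3(3),\quad\LL_3(4),\quad\PSp_4(3),\quad\PSp_6(2),\quad\mathrm M_{11},\quad\mathrm M_{12}.
\end{gathered}
\end{equation}

\begin{lemma}\label{few}
Let $S$ be one of the groups in \eqref{list}, let $T$ be a simple group and let $e$ divide $|\out T|$. If $|S|=ke|T|^k$, then $k=e=1$.
\end{lemma}

\begin{proof}
If $k\geq2$, then $|S|$ is divisible by the squares of three distinct primes, so $S$ is $\alt(10)$ or $\alt(11)$ and $k=2$. Since $v_7(|S|)=1$, it follows that $7$ divides $e$. But $|T|<3200$, against Lemma \ref{out}.

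Suppose $k=1$ and $e>1$. Then $|T|$ properly divides $|S|$, so $T$ is one of $\alt(n)$ with $5\leq n\leq10$, $\LL_2(7)$, $\LL_2(8)$, $\LL_2(11)$, $\LL_3(4)$, $\UU_3(3)$, $\UU_4(2)$, $\mathrm M_{11}$, $\mathrm M_{12}$, $\mathrm M_{22}$, $\mathrm J_2$. The resulting values of $e|T|$ are
\begin{gather*}
120,\ 336,\ 720,\ 1320,\ 1440,\ 1512,\ 5040,\ 12096,\ 40320,\ 51840,\ 60480,\\
80640,\ 120960,\ 190080,\ 241920,\ 362880,\ 887040,\ 1209600,\ 3628800.
\end{gather*}
None of them is the order of a group in \eqref{list}.
\end{proof}

\begin{lemma}\label{simple}
If $S$ is simple and $\Gamma(G)$ has the same degree sequence as $\Gamma(S)$, then $G$ is simple.
\end{lemma}

\begin{proof}
We have $|G|=|S|$, and by \cite{gk} the graph $\Gamma(G)$ has exactly one isolated vertex. In particular $G$ is not cyclic, so $P(G)=P(S)$ and the isolated vertex is the identity. Every non-trivial element of $G$ therefore belongs to a generating pair, and every proper quotient of $G$ is cyclic. If $G$ were abelian it would have order the square of a prime. So $N=G'$ is the unique minimal normal subgroup of $G$, and $Z(G)=1$. Write $G=N\langle g\rangle$ and $m=|G:N|$.

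Suppose that $N$ is an elementary abelian $p$-group. Then $C=C_G(N)$ is abelian, being cyclic modulo a central subgroup. Since $C_C(g)\leq Z(G)=1$, the map $c\mapsto[c,g]$ embeds $C$ in $N$. So $C=N$, the cyclic group $G/N$ acts faithfully and irreducibly on $N$, and $m$ divides $|N|-1$. This gives $|S|_p^2>|S|$. That is impossible, because a simple group has two Sylow $p$-subgroups with trivial intersection \cite{zm}.

Hence $N\cong T^k$ for a simple group $T$, and $G\leq\aut(T)\wr\mathrm{Sym}(k)$. Up to conjugation $g=(\alpha,1,\dots,1)\sigma$, where $\sigma$ is a $k$-cycle. Then $g^k=(\alpha,\dots,\alpha)$, so $m=ke$, where $e$ is the order of the image of $\alpha$ in $\out T$.

Assume $m>1$. By Proposition \ref{orders}, $G$ has a normal subgroup of index $2$ or $3$. Thus $P(S)=P(G)\leq8/9$, and $S$ appears in \eqref{list}. This contradicts Lemma \ref{few}. So $m=1$ and $G\cong T$.
\end{proof}

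\begin{lemma}\label{pairs}
The generating graphs of $\alt(8)$ and $\LL_3(4)$ have different maximum degrees. The same holds for $\Omega_{2n+1}(q)$ and $\PSp_{2n}(q)$, when $n\geq3$ and $q$ is odd.
\end{lemma}

\begin{proof}
In each pair the two groups have the same order, so it suffices to compare the minimum values of $c_G$.

An element of order $15$ of $\alt(8)$ lies in a unique maximal subgroup, which has order $360$. In $\LL_3(4)$, an element of order $7$ lies in three maximal subgroups isomorphic to $\LL_2(7)$, any two of which meet in a subgroup of order $21$. Every other element lies in a subgroup of order $960$. So $c_{\LL_3(4)}(x)\geq3\cdot168-3\cdot21>360$ for all $x$.

Every element of $X=\Omega_{2n+1}(q)$ fixes a $1$-subspace of the natural module. The orbits of $X$ on these subspaces have lengths $(q^{2n}-1)/(q-1)$ and $q^n(q^n\pm1)/2$. Hence
\[
c_X(x)>q^{-2n}|X|\qquad\text{for all }x\in X.
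\]

Now let $s\in\Sp_{2n}(q)$ be a Singer element, of order $q^n+1$. Since $n\geq3$ and $q$ is odd, Bereczky's theorem \cite{ber} (see also \cite[Theorem 1.1]{msw}) shows that every maximal subgroup $M$ containing $s$ is an extension field subgroup. That is, $M=\Sp_{2n/b}(q^b).b$ for a prime divisor $b$ of $n$, or $n$ is odd, $b=2$ and $M=\mathrm{GU}_n(q).2$. In either case $|M|\leq2q^{n^2+n}$.

The group $M$ is the normalizer of a field $E$ of $q^b$ endomorphisms, and $s^b$ centralizes $E$. The order of $s^b$ is divisible by a prime modulo which $q$ has order $2n$, so $s^b$ is irreducible. Its centralizer in the endomorphism algebra is therefore the field $\mathbb F_q[s]$, and $E$ is the unique subfield of order $q^b$. Thus $M$ is determined by the prime $b$, and there are at most $n$ such subgroups.

Let $y$ be the image of $s$ in $Y=\PSp_{2n}(q)$. As $|\Sp_{2n}(q)|>q^{2n^2+n}/2$, we obtain
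\[
c_Y(y)<4n\,q^{-n^2}|Y|<q^{-2n}|Y|,
\]
the last inequality holding because $4n<3^{n^2-2n}$ for $n\geq3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{simple}, $G$ is a simple group of order $|S|$. By \cite[Theorem 5.1]{klst}, the only pairs of non-isomorphic simple groups of the same order are those considered in Lemma \ref{pairs}. Since $\Gamma(G)$ and $\Gamma(S)$ have the same maximum degree, $G\cong S$.
\end{proof}

\end{document}
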